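# Many-Body Ground-State Preparation with Global Pulses at Size-Independent Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The counterdiabatic-inspired alternating operator ansatz (CD-QAOA) of Yao, Lin and Bukov prepares many-body states with a few translation-invariant pulses. Its success on interacting chains, and the transfer of its protocols between system sizes, rest on numerical evidence. We prove that, from a polarized initial state, the ansatz reaches the ground-state energy density of every translation- and reflection-invariant finite-range spin-1/2 or spin-1 chain. The pulse sequences are explicit and do not depend on the system size. For a chain with a unique gapped ground state, in any phase, duration $T$ gives an energy-density error of at most $T^{-1+o(1)}$. No gapped path to the target is needed. The exponent is optimal: for the AKLT chain every protocol has error at least of order $1/T$. The construction uses only uniform on-site rotations and one Ising coupling, with no auxiliary levels, boundaries or measurements.

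## I. Introduction

Many quantum simulators can address all of their spins at once far more easily than they can address a single spin. It is therefore important to know which ground states uniform pulses can prepare, and how fast.

Yao, Lin and Bukov [1] extended the quantum approximate optimization algorithm (QAOA) [2] with terms from the adiabatic gauge potential, and chose the pulse order by reinforcement learning. They found accurate protocols for rings of up to 18 spins-1/2 and 10 spins-1, including a target in the Haldane phase. Some protocols transferred between sizes. Whether the ansatz converges in the thermodynamic limit, and at what rate, was left open.

The rigorous results we know of fall into three groups.

- *Fixed size.* QAOA converges at fixed system size [3]. A recent $O(1/q)$ bound at depth $q$ assumes a gapped path and has size-dependent constants [4]. Uniform pulses on finite open chains are universal up to reflection symmetry [5]. On rings, nearest-neighbor pulses do not generate all translation-invariant unitaries [6].
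- *Gapped paths.* Adiabatic and counterdiabatic theorems can be uniform in the volume [7], but they require a gapped path to the target.
- *Special models.* The optimal residual energy on the Ising ring is $1/(2p+2)$ for $p$ layers [8], and optimal uniform circuits exist for certain free-fermion states [9]. For the Sherrington–Kirkpatrick model, convergence at size-independent depth has been announced without a rate [10].

In this study we prove convergence for arbitrary symmetric chains, and we determine the optimal worst-case exponent for gapped ones. To our knowledge, no such rate was known for general interacting targets across a phase boundary.

The closest earlier idea is due to Vollbrecht and Cirac [11], who created a dilute superposition of mirror-image pointers to compute on a translation-invariant chain of five-level systems. We borrow that idea and combine it with sequential generation of matrix product states [12]. Our setting has two further difficulties. The target occupies all local levels, so none is free to serve as a pointer. Also, the output must fill almost the whole ring, so pointers collide and must be stopped reversibly.

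## II. The Ansatz and Its Convergence Rates

Consider a ring of $N$ sites with local dimension $d\in\{2,3\}$ and a Hamiltonian $H=\sum_x h_x$. The terms are translates of one operator $h$, which acts on $r$ consecutive sites and is symmetric under their reflection. We normalize $0\le h\le1$, and write $e_0$ for the limiting ground-state energy density.

As in Ref. [1], a *protocol* is a product

$$U=\prod_{j=1}^q e^{-i\alpha_j\tau_j},\qquad \alpha_j\ge0,\quad \tau_j\in\mathcal A .$$

Its depth is $q$ and its duration is $T=\sum_j\alpha_j$. It acts on a polarized state $|v\rangle^{\otimes N}$, and its *error* is $\varepsilon=\langle H\rangle/N-e_0$.

The *basic pulses* are

$$u^{\otimes N}\quad(u\in\mathrm{SU}(d)),\qquad \exp\Big(-i\alpha\sum_xS^z_xS^z_{x+1}\Big).$$

We call $\mathcal A$ *sufficient* if each basic pulse is, up to a phase, a protocol of bounded depth and duration. We require that this protocol use only on-site generators and nearest-neighbor generators diagonal in the $S^z$ basis. Section IV checks this for the generator sets used in Ref. [1] for the spin-1/2 Ising and Heisenberg chains. Constants $C$ may depend on $H$ and $\mathcal A$, but never on $N$.

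**Theorem 1.** Let $\mathcal A$ be sufficient. For each $q\ge2$ there is a protocol of depth at most $q$ and duration at most $Cq$ whose error is the same on all rings with $N>2q+r$. It can be chosen to obey the following bounds.

(a) For every $H$, $\varepsilon\le C/\log q$.

(b) Suppose that each open chain of $n$ sites has a state of energy at most $ne_0+C$ with Schmidt ranks at most $n^b$. Then $\varepsilon\le Cq^{-\beta}$, where $\beta>0$ depends only on $b$.

(c) Suppose that $H$ has a unique ground state and a uniform gap on all large even rings. Then, for any $\eta>0$, $\varepsilon\le C_\eta\, q^{-1+\eta}$.

**Theorem 2.** Let $H$ be the AKLT chain [13], for which $h$ projects a pair of spins-1 onto total spin 2. Let $\mathcal A$ be any finite set of translation- and reflection-invariant nearest-neighbor generators. There are constants $c_0,C>0$ such that every protocol of duration $T$, of any depth, satisfies

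$$\varepsilon\ge \frac{c_0}{1+T}\qquad\text{whenever }N\ge C(1+T).$$

## III. State Preparation by Nucleation and Growth

We reduce the problem to finding a good state on an open chain. Fix an on-site basis with *letters* $0,\dots,d-1$.

An $(L,K,\varepsilon_0)$-*template* is a state $\phi$ on $L$ sites with three properties:

1. Its Schmidt rank at every cut is at most $K$.
2. No string in its support contains $K$ consecutive 0s or $K$ consecutive 1s.
3. For every $n\le L$, the terms $h_x$ inside the first $n$ sites have total expectation at most $n(e_0+\varepsilon_0)+K$.

**Proposition 3.** There is an absolute constant $c$ with the following property. For each $\eta>0$ and each template, there is a protocol of duration at most $Cq$ with

$$q\le C_\eta K^cL^{1+\eta},\qquad \varepsilon\le2\varepsilon_0+C_\eta K^cL^{-1+\eta}$$

on all rings with $N>2q+r$.

The protocol first rotates every spin to $|1\rangle$ and then creates seeds with density about $1/L$. Each seed launches two mirror-image *fronts*. A right-moving front has the form

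$$\underbrace{w_1\cdots w_t}_{\text{written letters}}\;0\;\underbrace{1\cdots1}_{\text{register}}\;0\;\underbrace{111\cdots}_{\text{fresh spins}} .\tag{1}$$

The *length* of the register stores the bond index of $\phi$. In each round, every front writes one more letter of $\phi$.

The control operators respond only to long runs of 1s. By property 2, they leave the written region alone. When two fronts approach each other, they are stopped by cutting the run between them. The lengths of the pieces record the stopping time, which keeps the step reversible. Each seed spoils only $\mathrm{poly}(K,\log L)$ sites.

Appendix A builds the control operators from basic pulses, and App. B proves Proposition 3. Appendix C supplies the templates for Theorem 1, and App. D proves Theorem 2.

## IV. Many-Body Ground State Preparation

### A. Mixed-Field Spin-1/2 Ising Chain

Take $H_1=\sum_x(JS^z_xS^z_{x+1}+h_zS^z_x)$ and $H_2=h_x\sum_xS^x_x$, with all couplings nonzero. With $F=e^{-i\pi\sum S^x}$,

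$$e^{-i\alpha H_1}Fe^{-i\alpha H_1}F^{-1}=e^{-2i\alpha J\sum S^zS^z}.$$

The right side is periodic in $\alpha$, so every Ising angle is available in bounded time. Cancelling the Ising part of $H_1$ gives $z$ rotations. Euler angles then give all of $\mathrm{SU}(2)$.

Hence the conventional pair $\{H_1,H_2\}$ is already sufficient, and so is its CD-QAOA extension. Theorem 1(a) holds at all nonzero couplings, including critical ones. The same two pulses also reach the ground-state energy density of any other spin-1/2 chain in our class.

### B. Spin-1 Chains

The Heisenberg set of Ref. [1] contains $\Delta\sum S^zS^z$ and the on-site terms $S^z$, $S^y$ and $S^xS^y+S^yS^x$. All four generate periodic evolutions.

The terms $S^z$ and $S^y$ generate the spin subalgebra of $\mathfrak{su}(3)$. The third on-site term lies in its irreducible five-dimensional complement, so the three together generate $\mathfrak{su}(3)$. By compactness, a bounded number of pulses gives any element of $\mathrm{SU}(3)$ [14]. The set is therefore sufficient for $\Delta\ne0$.

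Theorem 1(a) thus covers the anisotropic Heisenberg chain in all of its phases, as well as the spin-1 Ising chain. Granted the uniform gap on even rings recently reported in Ref. [15], part (c) applies to the isotropic spin-1 antiferromagnet.

For the AKLT chain the gap is classical [13], and both theorems apply to this generator set. The smallest error at duration $T$ in the thermodynamic limit is therefore

$$\varepsilon_{\min}(T)=T^{-1+o(1)} .$$

In particular, this target has no finite quantum speed limit.

## V. Comparison with Adiabatic and Counterdiabatic Driving

When a symmetric gapped path joins the initial state to the target, adiabatic methods [7] converge faster than Theorem 1(c). Our result is aimed at the remaining targets.

For these, a ramp has to cross a transition. A linear ramp through an Ising critical point, for example, leaves a defect density of order $T^{-1/2}$ [16]. Nucleation and growth attains the exponent 1 for every target in Theorem 1(c), regardless of which transitions separate it from the initial state.

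Theorem 2 also limits what gauge potential terms can achieve. They break the on-site symmetries that protect the Haldane phase, but the terms used in Ref. [1] preserve reflection, which protects it too [17]. Linear depth was known to be necessary for changing a symmetry-protected phase of the whole chain [18]. Theorem 2 is an energy-density version of that obstruction.

## VI. Transfer between System Sizes

Our protocols use only on-site and diagonal nearest-neighbor generators. Thus $U^\dagger h_xU$ acts on at most $2q+r$ sites, and the energy density is *exactly* the same on all rings with $N>2q+r$.

This standard light-cone property lets us carry out the whole proof on one ring, only slightly longer than the light cone. On that ring we can control the state in norm and discard rare configurations of nearby seeds.

## VII. Discussion/Outlook

We have shown that CD-QAOA is complete for energy densities of symmetric chains in the thermodynamic limit. Its optimal worst-case exponent for gapped chains is 1.

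The results have several limits.

- The constants are large, so the protocols are not competitive with optimized ones at small depth.
- We bound the energy density and make no claim about many-body fidelity.
- The initial state is polarized. The Néel superposition used for the Heisenberg runs of Ref. [1] is not covered, and neither is the fully connected Lipkin–Meshkov–Glick model.

It remains open whether the $o(1)$ in the exponent can be removed, and whether the construction extends to higher dimensions.

## Appendix A: Control Operators from Basic Pulses

For words $u,w$ of equal length, write $(u\to w)=\sum_x|w\rangle\langle u|_x$. A superscript $\mathrm s$ means that the mirror image is added. A *run* is a maximal block of equal letters. Let $\nu_n=(1^n\to1^n)$ count the windows of $n$ consecutive 1s. Then

$$\mu_n=\nu_n-2\nu_{n+1}+\nu_{n+2}$$

counts the runs of 1s of length exactly $n$.

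### 1. Product formulas

An operator has *size* $\Lambda$ if it is a translation-invariant sum of terms of norm at most $\Lambda$, each acting on at most $\Lambda$ consecutive sites.

We call an operator *available* if it has size $\mathrm{poly}(K)$ and its Hermitian real and imaginary parts $A$ have the following property. For every $\eta>0$ and $|t|\le\pi$, the unitary $e^{-itA}$ can be approximated to operator-norm error $\delta$, up to a phase, by

$$C_\eta\,\mathrm{poly}(K)\,(N/\delta)^\eta$$

basic pulses. The degrees of the polynomials must not depend on $\eta$.

**Lemma 4.** Availability is preserved by a bounded number of the following operations:

(i) linear combinations with $\mathrm{poly}(K)$ terms and coefficients of size $\mathrm{poly}(K)$;

(ii) commutators;

(iii) conjugation by $\mathrm{poly}(K)$ basic pulses or exponentials of available Hermitian operators, provided the result has size $\mathrm{poly}(K)$.

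Every translation- and reflection-invariant nearest-neighbor operator of bounded size is available.

*Proof.* Item (iii) is immediate. For (i) and (ii) it suffices to treat Hermitian operators.

For each order $p$ there are product formulas for $e^{-it\sum_{j=1}^JA_j}$ with $C_pJ$ factors [19], and for $e^{t^2[A,B]}$ with $C_p$ factors [20]. Their factors are exponentials of single operators with real angles proportional to $t$. Both agree with their targets through order $t^p$.

We bound the error as in Ref. [21]. Let $\Lambda=\mathrm{poly}(K)$ bound $J$ and all sizes, including that of the target generator. Let $V(t)$ be the inverse target times the formula. Then $V^\dagger V'$ is a sum of generators, each conjugated by some of the factors.

Taylor-expand these conjugations from the inside outward, keeping total degree below $p$. The polynomial part vanishes because $V=1+O(t^{p+1})$. Each remainder is $O(|t|^p)$ times an average of unitary conjugates of a nested commutator with at most $p+1$ entries. By locality, such a commutator has norm at most $C_pN\Lambda^{2(p+1)}$. Summing over the choices of entries gives

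$$\|V(t)-1\|\le C_pN(\Lambda^3|t|)^{p+1},\qquad |t|\le1 .$$

For $p\ge3$, it follows that $C_p\Lambda^{12}(N/\delta)^{2/(p-1)}$ steps suffice in both cases. Approximate each factor to error $\delta$ divided by the number of factors, and take $p$ large. This proves (i) and (ii).

For the last claim, let $A=uS^zu^\dagger$. Each $\sum_xA_xA_{x+1}$ is generated exactly by three basic pulses. It remains to see that the operators $A\otimes A$ span all symmetrized products of traceless matrices. Otherwise, a nonzero quadratic form on traceless Hermitian matrices would vanish on every such $A$.

For $d=2$, every traceless Hermitian matrix is a multiple of some $A$. For $d=3$, every such matrix lies in a plane of commuting matrices that contains three pairwise nonproportional $A$. A quadratic form on a plane with three distinct zero lines vanishes. In both cases the form is zero. ∎

In particular, the choice of on-site basis is immaterial.

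### 2. Counting long runs

The next step uses a Clifford automaton of the kind employed by Raussendorf [22].

**Lemma 5.** For $1\le k\le\mathrm{poly}(K)$, the operator

$$M_k=(1^{k+2}\to10^k1)$$

is available. So is a Hermitian operator $Q_k$ that acts on strings of 0s and 1s as $\pm\sum_xZ_xX_{x+1}\cdots X_{x+k}Z_{x+k+1}$, a sum of commuting terms.

*Proof.* Let $X,Y,Z$ be Pauli matrices on the letters 0 and 1, extended by zero on the letter 2. Conjugation by $e^{-i\pi\sum X/4}$ maps the string $ZX^kZ$ to $YX^kY$. Conjugation by $e^{i\pi\nu_2}$ then maps this to $\pm ZX^{k+2}Z$.

Start from $\sum ZZ$ for even $k$, and from $e^{i\pi\nu_2}(\sum X)e^{-i\pi\nu_2}$ for odd $k$. Iterating the two conjugations defines $Q_k$.

By induction, each term of $Q_k$ acts on $k+2$ sites and changes only the inner $k$. If these sites contain no letter 2, the term acts as $\pm ZX^kZ$.

Each term therefore changes $\nu_2$ by at most $k+1$. It lowers $\nu_2$ by $k+1$ exactly when its window is $1^{k+2}$. With $\theta_j=2\pi j/(2k+3)$, we obtain

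$$\pm M_k=\frac1{2k+3}\sum_{j=0}^{2k+2}e^{i(k+1)\theta_j}\,e^{i\theta_j\nu_2}Q_ke^{-i\theta_j\nu_2}.$$

Lemma 4 completes the proof. ∎

Now define the available Hermitian operator

$$D_n=[M_{n-2}^\dagger,M_{n-2}].$$

Let $\sigma$ be a configuration with no run of $n-2$ or more 0s. Then $M_{n-2}^\dagger|\sigma\rangle=0$. Moreover, after $M_{n-2}$ has acted on one window, $M^\dagger_{n-2}$ can only undo that action. Hence

$$D_n|\sigma\rangle=\nu_n|\sigma\rangle.\tag{2}$$

### 3. Selecting moves

The *elementary moves* are $(1\to0)$, the operators $(01\to s0)^{\mathrm s}$ for each letter $s$, and their adjoints. A single transition changes each $\mu_n$ by at most 2. A transition of a two-site move changes each $\nu_n$ by at most 1.

Put $B=20K^2$, with $K\ge3$. Call a configuration *regular* if all its runs of 0s are shorter than $B/3$.

**Lemma 6.** Take an elementary move and prescribe the changes of at most three counters with indices $B\le n\le\mathrm{poly}(K)$. The counters may be $\mu_n$ or, for a two-site move, $\nu_n$. There is an available operator that acts on regular configurations as the sum of precisely those transitions with the prescribed changes. On these configurations its adjoint acts as the sum of the reversed transitions.

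*Proof.* After one transition from a regular configuration, runs of 0s are still shorter than $B-2$. Equation (2) thus holds before and after the transition.

Let $D$ be $D_n$, or $D_n-2D_{n+1}+D_{n+2}$ for the counter $\mu_n$. Then $\mathrm{ad}_D$ multiplies each transition by the change of the counter. A degree-four interpolation polynomial in $\mathrm{ad}_D$ selects one value in $\{-2,\dots,2\}$. Apply one such polynomial for each counter. The statement about adjoints follows from $(\mathrm{ad}_DA)^\dagger=-\mathrm{ad}_DA^\dagger$. ∎

## Appendix B: Proof of Proposition 3

Enlarge $K$ so that $K\ge\max(3,r,\log_2L+1)$. The logarithm is absorbed in $L^\eta$. Set

$$g=11K,\qquad B=20K^2,\qquad W=4BK,\qquad m=7W.$$

We may assume $L>W$, since otherwise the error bound is trivial.

We first analyze exact exponentials of available operators on a ring whose size $N$ is fixed in Sec. B 6. After nucleation, runs of 0s will be shorter than $5K$, and runs of 1s will have the following lengths.

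| Type of run | Length |
|---|---|
| ordinary | less than $5K$ |
| signature | at most $g$, and equal to $g$ once complete |
| register | $[B,2B)$ |
| debris | $[3B,W)$ or $[5W-1,6W)$ |
| label | $(3W,4W]$ |
| fresh | at least $9W$ |

These configurations remain regular after one further elementary transition. Lemma 6 therefore applies also inside the commutator defined below.

### 1. Moves of a front

A front of the form (1) is *live* if the run ahead of it is fresh. For $B<a<2B$, use Lemma 6 to define two operators. Both have $\Delta\mu_a=-1$ and $\Delta\mu_{a-1}=+1$.

- $\mathcal F_a$ is selected from $(01\to10)^{\mathrm s}$ with $\Delta\nu_m=+1$.
- $\mathcal G_{a,s}$ is selected from $(01\to s0)^{\mathrm s}$ with $\Delta\nu_m=0$.

The operator $\mathcal F_a$ transfers one site from a register of length $a$ to the fresh run ahead. It and its adjoint act only on live fronts.

Thus $e^{i\varphi}\mathcal F_a+\mathrm{h.c.}$ rotates the register levels $a$ and $a-1$ of every live front independently. Products of $O(B^2)$ such rotations give any element of $\mathrm{SU}(B)$ on the registers.

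For $B+2\le a<2B$, define $\mathcal E_{a,s}=[\mathcal F_{a-1},\mathcal G_{a,s}]$. We claim that it acts only on live fronts, as

$$w\,0\,1^a\,0\,1^f\;\longmapsto\;w\,s\,0\,1^{a-2}\,0\,1^{f+1},\tag{3}$$

together with the mirror image.

Terms in which the two factors act on different fronts cancel in the commutator. On a single front, the lengths force $\mathcal G_{a,s}$ to act first. If it acts at the rear of the register, the result is Eq. (3).

Suppose instead that it acts at the forward end. For $s=1$, this lengthens the fresh run and is excluded by $\Delta\nu_m=0$. For $s\ne1$, it puts two letters between the register and the fresh run, so $\mathcal F_{a-1}$ cannot follow. This proves the claim.

For the adjoint, $\mathcal F_{a-1}^\dagger$ must act first. Then $\mathcal G_{a,s}^\dagger$ can act only at the rear, since the letter beyond the forward 0 is a fresh 1. So $\mathcal E_{a,s}^\dagger$ reverses Eq. (3). It requires a live front with register length $a-2$ and last written letter $s$.

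Finally, let $\mathcal C_{n,n'}$ be selected from $(1\to0)$ so that it cuts a run of length $n$ into runs of lengths $n'$ and $n-n'-1$. For unequal pieces it produces the sum of both orders, a vector of norm $\sqrt2$.

Whenever an operator $\mathcal O$ couples independent pairs of states with matrix element $\lambda$, we call

$$\exp[\pi(\mathcal O-\mathcal O^\dagger)/(2\lambda)]$$

its *transfer pulse*. It maps each initial state to its partner.

### 2. Nucleation

Let $a_*=B+2$ and $k=2a_*+3$, and require $N\equiv1\pmod k$. Rotate the initial state to $|1^N\rangle$. Apply $e^{-i\theta Q_k}$, with

$$\sin^2\theta=\rho=\frac{\ln L}{L}.$$

This produces a superposition over sets $\mathcal S$ of *seeds*, with weights $p_{\mathcal S}=\rho^{|\mathcal S|}(1-\rho)^{N-|\mathcal S|}$. Each seed flips the $k$ sites centered on it.

Different sets give different configurations. Indeed, $1+z+\dots+z^{k-1}$ is invertible in $\mathbb F_2[z]/(z^N-1)$, because $k$ is odd and coprime to $N$.

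Call $\mathcal S$ *good* if its seeds are at least $20W$ apart. The other sets have total weight at most $20WN\rho^2$. From now on we follow a good set.

Apply three transfer pulses.

1. The operator $M_{k-2}$, with the letters 0 and 1 exchanged, turns each $0^k$ into $01^{k-2}0$.
2. The operator $\mathcal C_{k-2,a_*}$ turns this into $01^{a_*}01^{a_*}0$.
3. The operator $\mathcal E_{a_*,0}$ turns this into $01^B\,000\,1^B0$.

In the third pulse the two fronts act independently, since neither changes their common central 0. Each seed now has two live fronts with register length $B$.

### 3. Growth

Let $\tilde\phi=|1^g0\rangle\otimes\phi$. Its initial run of 1s is the *signature*. By the rank bound, $\tilde\phi$ is generated sequentially from a bond state $|0\rangle$ by isometries [12]

$$|j\rangle\mapsto\sum_{s,j'}A^{s}_{j'j}(t)\,|s\rangle|j'\rangle,\qquad 0\le j,j'<K .$$

We extend these, if necessary, to isometries on all of $\mathbb C^K$.

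Encode $j$ by the register length $b_j=B+3j$. Use the lengths $b_{s,j}=B+3K+sK+j$ as storage. Round $t=1,\dots,L$ begins with two steps.

1. Apply a register unitary that maps $|b_j\rangle$ to $\sum_{s,j'}A^s_{j'j}(t)|b_{s,j'}\rangle$.
2. For each pair $(s,j)$ in turn, rotate $|b_{s,j}\rangle$ into the empty level $|b_j+2\rangle$, fixing all other levels. Then apply the transfer pulse of $\mathcal E_{b_j+2,s}$.

No reverse transition is triggered. When the pair $(s,j)$ is processed, a front at level $b_j$ has just written a letter different from $s$.

Every live front has now applied the $t$-th isometry. A fresh run loses fewer than $W$ sites during these steps. If it starts the round with length at least $10W$, it stays above $9W$ throughout.

### 4. Stopping

Define the label lengths

$$n_j=4W-3Bj-j^2,\qquad 0\le j\le K .$$

For $i<j$, the number $n_i-n_j-1$ lies in $[3B,W)$. It determines the pair $(i,j)$, because it equals $3B(j-i)+(j^2-i^2)-1$ and $0<j^2-i^2<3B$.

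Write $t=2^v\cdot(\text{odd number})$. Round $t$ ends with two more steps.

3. For each $n\in[9W,10W)$, apply the transfer pulse of $\mathcal C_{n,n_0}$.
4. For $i=0,\dots,v$, apply the transfer pulse of $\mathcal C_{n_i,n_{v+1}}$.

Each cut leaves one label and one piece of debris. Both are shorter than $6W<m-1$, so the adjacent fronts cease to be live. All remaining fresh runs have length at least $10W$.

We must check that no pulse rejoins two runs. The labels behave as a binary counter. After round $t$, the label $n_0$ is absent, and $n_{j+1}$ can be present only if bit $j$ of $t$ is 1. This follows by induction, since bit $v$ of $t-1$ is 0 and step 4 clears $n_0,\dots,n_v$. In particular, the destination label is absent when step 3 or step 4 begins.

Reversing a cut requires the destination label next to debris of the matching length.

In step 3, any existing label $n_0$ was made from a different $n$. Its neighbors are debris of a different length and a register.

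In step 4, any existing label $n_{v+1}$ was made from a different $n_{i'}$. One neighbor is the debris of the pair $(i',v+1)$. The other is a register, debris from step 3, or debris of a pair whose second index is at most $v$. None has the required length. All cuts therefore act as described.

Next we verify the bound on ordinary runs and runs of 0s. Consider consecutive seeds at distance $\ell$, and let $a,a'$ be the register lengths of the fronts between them. After round $t$ the fresh run has length

$$\ell-5-2t-a-a'.\tag{4}$$

Since $a,a'\in[B,B+3K)$, all branches stop within $3K$ rounds of the first round in which any branch can stop. Up to that round, the written strings are prefixes of strings in the support of $\tilde\phi$. At most $3K$ further letters are written. By property 2, these runs have length at most $4K+1<5K$, including the rear 0 of the front. This justifies the table.

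### 5. Energy

Let $\Psi_{\mathcal S}$ be the final state for a good set. By Eq. (4), no front between seeds at distance $\ell$ stops during the first

$$t_0=\min\{L,\lfloor(\ell-11W)/2\rfloor\}>g+1$$

rounds. Later steps act as an isometry on the sites between the two written strings, independently of the letters already written.

Each front thus leaves a complete signature. It is followed by a *segment* of $t_0-g-1$ sites carrying the corresponding marginal of $\phi$, or its mirror image.

Let $\Gamma(\mathcal S)$ count the sites outside all segments. It is at most $12W|\mathcal S|$ plus the number of sites farther than $L$ from every seed. Hence

$$\sum_{\mathcal S\text{ good}}p_{\mathcal S}\,\Gamma(\mathcal S)\le N\big(12W\rho+e^{-2\rho L}\big).\tag{5}$$

Property 3 and the reflection symmetry of $h$ give

$$\langle\Psi_{\mathcal S}|H|\Psi_{\mathcal S}\rangle\le N(e_0+\varepsilon_0)+\Gamma(\mathcal S)+4K|\mathcal S|.\tag{6}$$

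We must still control interference between different seed sets. Call a run of 1s *long* if its length is at least $g$. In a final configuration, all other runs of 1s are shorter than $5K$. The long runs lie outside the segments. They also determine $\mathcal S$, because the seeds are exactly the single sites separating two runs of length $g$.

Let $\Pi_x$ project onto configurations in which neither of the two $5K$-site blocks adjacent to the support of $h_x$ consists entirely of 1s. This projector commutes with $h_x$.

If $\Pi_x=1$, no long run meets or touches the support of $h_x$, since $g\ge10K+r$. Two final configurations connected by $h_x\Pi_x$ therefore have the same long runs. So $h_x\Pi_x$ has no matrix elements between different $\Psi_{\mathcal S}$.

In each final configuration, $\Pi_x=0$ for at most $2\Gamma(\mathcal S)$ values of $x$. Let $\psi_g$ be the unnormalized superposition over good sets. Using $h_x\le h_x\Pi_x+(1-\Pi_x)$ and $h_x\Pi_x\le h_x$, we find

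$$\langle\psi_g|H|\psi_g\rangle\le\sum_{\mathcal S\text{ good}}p_{\mathcal S}\Big[\langle\Psi_{\mathcal S}|H|\Psi_{\mathcal S}\rangle+2\Gamma(\mathcal S)\Big].\tag{7}$$

Now let $\psi$ be the output when the entire sequence is implemented with norm error at most $1/L$. Up to a phase,

$$\|\psi-\psi_g\|\le\sqrt{20WN\rho^2}+1/L .$$

Put $H'=H-E_{\rm GS}$, so that $0\le H'\le N$. Positivity gives

$$\langle\psi|H'|\psi\rangle\le2\langle\psi_g|H'|\psi_g\rangle+2N\|\psi-\psi_g\|^2 .$$

Combining this with Eqs. (5)–(7) and $|E_{\rm GS}-Ne_0|\le r$ (App. C) yields

$$\varepsilon\le2\varepsilon_0+C\big(W\rho+WN\rho^2+L^{-2}+N^{-1}\big).\tag{8}$$

### 6. Depth and ring size

The sequence contains at most $\Lambda_*=CK^{c_1}L$ exponentials of available operators. Here $c_1$ is an absolute constant, chosen large enough to cover all sizes and implementation costs. Approximate each exponential to error $1/(L\Lambda_*)$. The total depth is then

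$$q\le C_\eta\Lambda_*(N\Lambda_*^2)^\eta .$$

For $\eta\le1/4$, choose $N\equiv1\pmod k$ of order $C'_\eta\Lambda_*^{1+4\eta}$. If $C'_\eta$ is large enough, then $N>2q+r$.

Substitute this $N$ and $\rho=\ln L/L$ in Eq. (8), and rename $\eta$. This proves the bounds of Proposition 3 on the chosen ring. By Sec. VI they hold on every ring with $N>2q+r$. Each basic pulse has bounded duration, so $T\le Cq$. ∎

## Appendix C: Templates and Proof of Theorem 1

Let $E_n$ be the ground-state energy of the open chain with $n$ sites. Cutting a long chain into blocks, and using $0\le h\le1$, gives

$$ne_0-r\le E_n\le ne_0 .$$

Closing the chain then gives $|E_{\rm GS}(N)-Ne_0|\le r$.

### 1. General chains

Take an $n$-site state with energy at most $ne_0+C$ and Schmidt ranks at most $\chi$. Concatenate copies of it, separated by $|01\rangle$.

This gives templates of arbitrarily large length with $K=\max(\chi,n+2)$ and $\varepsilon_0=O(1/n)$. Apply Proposition 3 with $\eta=1/2$ and $L$ of order $(nK^c)^2$. The error is $O(1/n)$, and the depth is polynomial in $n$ and $\chi$.

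An exact open-chain ground state has $\chi\le d^{n/2}$, which proves part (a). Taking $\chi\le n^b$ proves part (b).

### 2. Gapped chains

We use three known results.

- *Approximation* [23]. Consider an open nearest-neighbor chain of $n$ sites with fixed local dimension, bounded terms, a unique ground state and a fixed gap. For any fixed $b$, the ground state is within $n^{-b}$ of a matrix product state of bond dimension $\exp\tilde O(\log^{3/4}n)$.
- *Truncation* [24]. Suppose the Schmidt weight beyond rank $\chi$ is at most $\omega$ at each cut of an $L$-site state. Then some matrix product state of bond dimension $\chi$ lies within squared distance $2L\omega$ of it.
- *Clustering* [25]. In a unique gapped ground state, connected correlations of operators $A,B$ supported on sets $I,I'$ are at most $C|I||I'|\|A\|\|B\|e^{-\mathrm{dist}(I,I')/\xi}$.

Let $\Omega$ be the ground state on a ring of even length $L$. Fold the ring about the midpoint of any arc, and group the sites into bounded blocks. The arc becomes one side of a cut in a gapped open nearest-neighbor chain.

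By the first result, the Schmidt weight of every arc beyond some rank $\chi=L^{o(1)}$ is at most $L^{-10}$. By the second, there is a state $\Omega'$ on the sites $1,\dots,L$ with ranks at most $\chi$ and $\|\Omega-\Omega'\|=O(L^{-2})$.

Choose the on-site basis so that each letter has probability $1/d$ in $\Omega$. The Fourier transform of an eigenbasis of the one-site density matrix does this.

Let $l=\lceil\ln^2L\rceil$. In a window of $l^2$ sites, select $l$ sites at spacing $l$. Applying clustering successively shows that they all carry a prescribed letter with probability at most

$$2^{-l}+Cl^2e^{-l/\xi}.$$

This is smaller than any inverse power of $L$.

Project $\Omega'$ onto strings without $l^2$ consecutive 0s or 1s, and normalize. The resulting state $\phi$ is within $O(L^{-2})$ of $\Omega$. Across any cut, the projector depends only on the letter and length of the run reaching the cut. It therefore multiplies Schmidt ranks by at most $2l^2$.

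The first $n$ sites of $\phi$ have energy at most $nE_{\rm GS}(L)/L+1\le ne_0+r+1$ for large $L$. Hence $\phi$ is an $(L,L^{o(1)},0)$-template. Proposition 3 now proves part (c). ∎

## Appendix D: Proof of Theorem 2

We use the partial-reflection order parameter of Pollmann and Turner [17]. Let $I$ be an interval of $2n$ sites, and let $R_I$ reflect it about its center. Let $I^+$ extend $I$ by $n$ sites on each side. We will take $n=\lceil C(1+T)\rceil$.

### 1. The prepared state

Write $U=U_0V$, where $U_0$ is the evolution with the two bonds crossing the ends of $I$ removed. Since $U_0$ commutes with $R_I$,

$$\langle R_I\rangle=\langle v^{\otimes N}|V^\dagger R_IV|v^{\otimes N}\rangle .$$

The unitary $V$ is generated by the two removed terms in the interaction picture. Restrict the evolution of each term to the $2n$ sites centered on its bond. By the Lieb–Robinson bound [25], with velocity $v_{\rm LR}$, this changes $V$ by at most $CTe^{v_{\rm LR}T-n}$.

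The restricted evolution is a product of two mirror-image unitaries with disjoint supports. Its marginal on $I$ is the product of a state $\varrho$ on the left half and its mirror image on the right half. In that marginal, $\langle R_I\rangle=\operatorname{tr}\varrho^2\ge0$.

Thus, for $C$ large enough,

$$\langle R_I\rangle\ge-\tfrac18.\tag{9}$$

### 2. The target state

We use two standard facts about the open AKLT chain [13]. First, it has a uniform gap $\gamma>0$. Second, every ground state on $I^+$ has a marginal on $I$ that is exponentially close, in $n$, to the uniform mixture of the four normalized vectors

$$\psi(O)\propto\sum_{s_1,\dots,s_{2n}}\operatorname{tr}\big(O\sigma^{s_1}\cdots\sigma^{s_{2n}}\big)\,|s_1\cdots s_{2n}\rangle ,$$

with $O\in\{1,\sigma^x,\sigma^y,\sigma^z\}$ and $s_j\in\{x,y,z\}$.

The identity $(\sigma^s)^{\mathsf T}=-\sigma^y\sigma^s\sigma^y$ gives $R_I\psi(O)=\psi(\sigma^yO^{\mathsf T}\sigma^y)$. The first vector is therefore even under reflection, and the other three are odd. So $\langle R_I\rangle$ tends to $-1/2$ in every such ground state.

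If $P$ projects onto the ground space on $I^+$, it follows that $PR_IP\le-P/4$ for large $n$.

### 3. The energy bound

Let $p=\langle1-P\rangle$ in the prepared state. Together with Eq. (9), the last inequality implies

$$-\tfrac18\le-\tfrac14(1-p)+2\sqrt p+p ,$$

so $p\ge1/300$.

The prepared state is translation invariant, and $e_0=0$. The open-chain gap therefore gives $\gamma p\le4n\varepsilon$. Hence $\varepsilon\ge\gamma/(1200n)\ge c_0/(1+T)$. ∎
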